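\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\Pl}{\mathit{Pl}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\TL}{\mathit{TL}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\reach}{\rightsquigarrow}
\newenvironment{stat}[1]
  {\par\medskip\noindent\textsc{#1.}\quad\itshape}{\par\medskip}
\newenvironment{pf}
  {\par\noindent\textit{Proof.}\quad}{\hfill$\Box$\par\medskip}

\title{\bf Generality of Proofs\\ and its Smallest Representations by Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Do\v sen and Petri\'c represented the category in which the
generality of derivations is defined, also known as the partition category,
faithfully by binary relations, with $2^n$ elements for the object $n$. This
paper shows that no smaller set will do. For every $n\geq 2$, already the
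monoid of planar endomorphisms of $n$ has no faithful representation by
relations on fewer than $2^n$ elements.

The least size is also determined for the Brauer monoids, where it is
$\binom{n}{\lfloor n/2\rfloor}$ for $n\geq2$, and for the Temperley-Lieb
monoids, where it is $2^{\lfloor n/2\rfloor}$ for $n\geq3$. In each case a
single functor attains the minimum at all objects. The same numbers are the
least dimensions of faithful representations by tropical matrices. This
solves, for these monoids and categories, the Boolean and tropical cases of a
problem of East, Johnson and Kambites.
\end{abstract}

\section{Introduction}

In \cite{DP03a} Do\v sen and Petri\'c described the generality of a derivation
by an equivalence relation on the occurrences of variables in its premise and
conclusion. These equivalence relations are the arrows of a category $\Gen$,
which algebraists call the partition category. The main result of \cite{DP03a}
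gives, for every $p\geq2$, a faithful functor $F_p$ from $\Gen$ to the
category $\Rel$ of binary relations, which takes the object $n$ to a set with
$p^n$ elements. This functor is a relative of Brauer's representation
\cite{B37}. Since it replaces a complicated composition by a simple one at an
exponential cost, one would like to know how much of this cost is necessary.

For representations by functions the corresponding question was answered by
Cirpons, East and Mitchell \cite{CEM}; for partition monoids the answer
involves Bell numbers. For relations the closest work is that of East, Johnson
and Kambites \cite{EJK}. They represent $\Gen$ in dimensions $2^n$ over any
idempotent semiring, and prove that these dimensions are minimal, over any
semiring, among faithful representations that preserve both the tensor product
and the involution. From their representation they extract smaller ones for
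the Brauer and Temperley-Lieb categories, the latter with Fibonacci numbers as
dimensions. They pose the problem of finding the minimal dimensions for these
categories and their endomorphism monoids, and ask whether or when their
representations are minimal. They report a computation showing that the
partition monoid with $n=2$ needs four elements, and note that they have no
method for lower bounds beyond the reach of computation.

We solve this problem for relations. The least size at the object $n$ is
\[
\begin{array}{ll}
2^n & \mbox{for all partitions, and also for planar partitions,}\\[.1cm]
\binom{n}{\lfloor n/2\rfloor} & \mbox{for Brauer diagrams,}\\[.1cm]
2^{\lfloor n/2\rfloor} & \mbox{for Temperley-Lieb diagrams.}
\end{array}
\]
So $F_2$ is optimal, while the Fibonacci dimensions exceed the optimum by an
exponential factor. Apart from the smallest objects, the lower bounds hold for
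each endomorphism monoid taken alone, and assume nothing but preservation of
composition.

After fixing notation in Section 2, we give in Section 3 the representations
that attain the last two sizes. Section 4 contains general facts about
representations by relations. We read such a representation as a
nondeterministic automaton, and borrow from automata theory the method of
fooling sets (see \cite{Bi92}). In Section 5 we obtain the planar bounds by
combining several fooling sets with an analysis of reachability among states.
In Section 6 we deal with Brauer diagrams by a different argument, based on
subgroups of small index in symmetric groups. In both sections faithfulness is
tested only on a few arrows of small rank, as is suggested by the description
of congruences in \cite{EMRT}, on which however we do not rely. The main
theorem is assembled in Section 7. In Section 8 we extend it to tropical
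matrices, and show that it does not extend to all commutative idempotent
semirings.

\section{The category $\Gen$ and its subcategories}

Let $[n]=\{1,\ldots,n\}$. The objects of $\Gen$ are the natural numbers. An
arrow $a:k\to l$ is a partition into \emph{blocks} of a set made of $k$
\emph{source points} and $l$ \emph{target points}. We draw the source points
in a row above the target points. Composition is written from left to right.
For $a:k\to n$ and $b:n\to l$, identify the target points of $a$ and the
source points of $b$ with $[n]$, take the equivalence relation generated by
the two partitions, and delete $[n]$; the result is $ab:k\to l$. The identity
$1_n$ pairs the $i$-th source point with the $i$-th target point.

The \emph{rank} of an arrow is the number of its blocks that contain both
source and target points. A composite with a factor of rank $0$ has rank $0$.
Exchanging the two rows of $a:k\to l$ gives $a^*:l\to k$, and $(ab)^*=b^*a^*$.

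The subcategory $\Pl$ consists of the \emph{planar} arrows, whose blocks can
be drawn between the two rows without crossing. The subcategory $\Br$ consists
of the arrows all of whose blocks have two elements; such blocks are drawn as
\emph{strands}. The subcategory $\TL$ is the intersection of $\Pl$ and $\Br$.
All three are closed under $^*$ and under left-right reflection. In $\Br$ and
$\TL$ there are no arrows between even and odd objects.

It is well known that the even part of $\TL$ is isomorphic to $\Pl$, with $2n$
corresponding to $n$ (see \cite{HR05}, Section 1, for endomorphisms; the
construction is the same for all arrows). In each row, regard the gap between
the points $2i-1$ and $2i$ as a new point $i$, and put two new points in one
block when they border the same region of the drawing. The inverse thickens
the blocks and takes their boundaries. Composition is preserved because
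stacking two drawings glues their regions along the gaps, and erasing a closed
loop does not affect which outer gaps share a region.

Let $\Pl'$ be the subcategory of $\Pl$, on the positive objects, whose arrows
have the first source point and the first target point in one block. Adding a
vertical strand on the left and applying the isomorphism above, we obtain an
isomorphism of the odd part of $\TL$ with $\Pl'$, in which $2m+1$ corresponds
to $m+1$. Both isomorphisms preserve $^*$.

The category $\Rel$ has finite sets as objects and binary relations as arrows.
For a category $\C$ we write $\C_n$ for the monoid of arrows $n\to n$. A
\emph{representation} of $\C_n$ on a finite set $X$ is a map $F$ from $\C_n$
to the binary relations on $X$ such that $F(ab)=F(a)F(b)$. We do not require
$F(1_n)$ to be the identity relation. A representation is \emph{faithful} when
it is one-one.

\section{Representing $\Br$ and $\TL$ in the category $\Rel$}

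For $a:k\to l$, we regard a pair $(A,B)$ with $A\subseteq[k]$ and
$B\subseteq[l]$ as a \emph{marking} of some of the points of $a$. The functor
$F_2$ takes $n$ to the set of all subsets of $[n]$, and $(A,B)\in F_2(a)$ iff
every block of $a$ is entirely marked or entirely unmarked. It is a faithful
functor by Propositions 4 and 5 of \cite{DP03a}. It is also \emph{involutive},
in the sense that $F_2(a^*)$ is the converse of $F_2(a)$.

For $\Br$ we orient the strands instead, a device familiar from the ice-type
models of statistical mechanics (cf.\ \cite{BKW}).

\begin{stat}{Proposition 1}
There is a faithful involutive functor from $\Br$ to $\Rel$ that takes $n$ to
the set of subsets of $[n]$ with $\lfloor n/2\rfloor$ elements.
\end{stat}

\begin{pf}
Given an orientation of the strands of $a:k\to l$, mark the points at which
the strand is directed downwards. A strand joining the two rows then has both
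ends marked or neither, and any other strand has exactly one end marked. Let
$G(a)$ be the set of all markings obtained in this way. Orientations of $a$
and $b$ give the same marking of the middle row iff together they orient
coherently all paths and closed loops of the stacked drawing. Every
orientation of $ab$ extends to such an orientation, the loops being oriented
arbitrarily. Hence $G(ab)=G(a)G(b)$. Clearly $G$ preserves identities and is
involutive.

Suppose $a$ has rank $r$, and $(A,B)\in G(a)$ comes from an orientation in
which $j$ of the strands joining the rows go downwards. Then $|A|=(k-r)/2+j$
and $|B|=(l-r)/2+j$. So the conditions $|A|=\lfloor k/2\rfloor$,
$|B|=\lfloor l/2\rfloor$ and $j=\lfloor r/2\rfloor$ are equivalent, and $G$
restricts to a functor $G'$ on the sets in the statement.

We recover $a$ from the nonempty relation $G'(a)$. A strand within one row may
be reversed independently of all the others. If $r\geq2$, then
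$0<\lfloor r/2\rfloor<r$, so any two strands joining the rows may be oriented
oppositely. Therefore a source point and a target point form a block iff they
are marked alike in every member of $G'(a)$. Two of the remaining points of
one row form a block iff they are marked differently in every member of
$G'(a)$.
\end{pf}

\begin{stat}{Proposition 2}
There is a faithful involutive functor from $\TL$ to $\Rel$ that takes $n$ to
a set with $2^{\lfloor n/2\rfloor}$ elements.
\end{stat}

\begin{pf}
On the even part use the isomorphism with $\Pl$, followed by $F_2$. On the odd
part use the isomorphism with $\Pl'$. If $a$ is in $\Pl'$ and
$(A,B)\in F_2(a)$, then $1\in A$ iff $1\in B$. So $F_2$ restricts to a functor
on $\Pl'$ that takes $m+1$ to the $2^m$ subsets of $[m+1]$ not containing $1$.
This restriction determines $F_2(a)$, which is closed under complementing both
$A$ and $B$.
\end{pf}

\section{Counting states by factorizations}

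Let $\C$ be $\Pl$, $\Br$ or $\TL$, and let $F$ be a representation of $\C_n$
on $X$, not necessarily faithful. We call the elements of $X$ \emph{states}.
We consider only objects $k\leq n$, and for $\Br$ and $\TL$ only those with
the parity of $n$.

Let $u_k:k\to n$ be obtained from $1_k$ by adding $n-k$ target points on the
right, as singletons for $\Pl$, and in adjacent pairs otherwise. Then
$u_ku_k^*=1_k$ and $u_n=1_n$. For $a:k\to l$ we write
\[
x\go{a}y\quad\mbox{iff}\quad (x,y)\in F(u_k^*au_l),
\]
and say that $a$ \emph{leads} from $x$ to $y$. It follows that
\[
x\go{ab}y\quad\mbox{iff}\quad x\go{a}w\go{b}y\ \mbox{ for some state }w.
\]
We say that $F$ \emph{separates} $a,b:k\to l$ when the relations $\go{a}$ and
$\go{b}$ differ. A faithful representation separates any two distinct arrows
$k\to l$, because $a=u_k(u_k^*au_l)u_l^*$.

A state $x$ is a \emph{$k$-state} when $x\go{1_k}x$. We write $x\reach y$ when
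some arrow leads from $x$ to $y$; equivalently, when $(x,y)\in F(a)$ for some
$a\in\C_n$. This relation is transitive. Let
\[
I(x,y)=\{w\in X\mid x\reach w\reach y\}.
\]

\begin{stat}{Proposition 3}
{\rm (i)} If $a:j\to k$, $b:k\to l$ and $x\go{ab}y$, then $x\go{a}w\go{b}y$
for some $k$-state $w$.

{\rm (ii)} If $a:k\to l$ leads from $x$ to $y$ and $b:k\to l$ does not, then
the same holds for some $k$-state $x'$ and $l$-state $y'$ in place of $x$ and
$y$.

{\rm (iii)} If $x$ is a $k$-state, $y$ is an $l$-state and $x\reach y$, then
some arrow $k\to l$ leads from $x$ to $y$.
\end{stat}

\begin{pf}
(i) Insert $|X|$ factors $1_k$ between $a$ and $b$. Among the $|X|+1$
intermediate states of a corresponding path from $x$ to $y$, some state $w$
occurs twice.

(ii) By (i) we have $x\go{1_k}x'\go{a}y'\go{1_l}y$ for a $k$-state $x'$ and an
$l$-state $y'$, and $x'\go{b}y'$ would imply $x\go{b}y$.

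(iii) If $(x,y)\in F(a)$, then $(x,y)\in F(u_k^*u_k\,a\,u_l^*u_l)$, so that
$u_kau_l^*$ leads from $x$ to $y$.
\end{pf}

An arrow $c:k\to l$ is \emph{isolated} at $(x,y)$ when it leads from $x$ to
$y$ and no other arrow $k\to l$ of $\C$ does. A \emph{fooling family} for $c$
is a family of factorizations $c=a_ib_i$ in $\C$, with $a_i:k\to n$ and
$b_i:n\to l$, such that $a_ib_j=a_jb_i=c$ implies $i=j$. The following is the
usual fooling set argument.

\begin{stat}{Proposition 4}
If $c$ is isolated at $(x,y)$ and has a fooling family of size $N$, then
$|I(x,y)|\geq N$.
\end{stat}

\begin{pf}
Choose $w_i$ with $x\go{a_i}w_i\go{b_i}y$. If $w_i=w_j$, then $a_ib_j$ and
$a_jb_i$ both lead from $x$ to $y$. So both are equal to $c$, and $i=j$.
\end{pf}

\section{Lower bounds for planar arrows}

Let $n\geq2$. In arrows between small objects we call the source points $s$,
or $s_1,s_2$, and the target points $t$, or $t_1,t_2$. Let $\eta$ be the only
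arrow $0\to1$. The arrows $1\to1$ are $1_1$ and $z=\eta^*\eta$. The arrows
$1\to2$ of rank $1$ are
\[
\beta_0=\{\{s,t_1,t_2\}\},\quad \beta_1=\{\{s,t_1\},\{t_2\}\},\quad
\beta_2=\{\{s,t_2\},\{t_1\}\}.
\]
There are two arrows $0\to2$, namely $\eta\beta_0$ and
$\eta\beta_1=\eta\beta_2$.

\begin{stat}{Proposition 5}
In $\Pl$ there are fooling families of the following sizes:
\[
\begin{array}{ll}
2^n & \mbox{for } z,\\
2^n-1 & \mbox{for each of }\beta_0,\ \beta_1,\ \beta_2\mbox{ and }\beta_0^*,\\
2^{n-1} & \mbox{for }1_1\mbox{ and for each of the two arrows }0\to2,\\
2^{n-1}-1 & \mbox{for }1_2.
\end{array}
\]
\end{stat}

\begin{pf}
The middle row is $[n]$, and points that are not mentioned are singletons. All
the arrows below are planar.

For $A\subseteq[n]$ let $a_A:1\to n$ have the block $\{s\}\cup A$, and let
$c_A:n\to1$ have the block $\{t\}\cup([n]\setminus A)$. Then $a_Ac_B=z$ iff
$A\subseteq B$. This gives the family for $z$.

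For nonempty $A\subseteq[n]$ let $b_A:n\to2$ have the blocks
\[
\{t_1,\min A\}\quad\mbox{and}\quad
\{t_2\}\cup\{j\in[n]\setminus A\mid j>\min A\}.
\]
Then $a_Ab_B=\beta_1$ iff $\min B\in A$ and all elements of $A$ greater than
$\min B$ are in $B$. This holds for $A=B$. If it holds for both $(A,B)$ and
$(B,A)$, then $\min A=\min B$, and hence $A=B$. This gives the family for
$\beta_1$, and its left-right reflection is a family for $\beta_2$.

For nonempty $A\subseteq[n-1]$ let $a'_A:2\to n$ have the blocks
$\{s_1\}\cup A$ and $\{s_2,n\}$. For nonempty $B\subseteq[n-1]$ the points $n$
and $t_2$ are in one block of $b_B$, so that $a'_Ab_B=1_2$ iff
$a_Ab_B=\beta_1$. This gives the family for $1_2$.

For $i\in[n]$ and $E\subseteq\{i,\ldots,n-1\}$, let $f_{i,E}:1\to n$ be
generated by joining $s$ to $i$, and $j$ to $j+1$ for every $j\in E$. Let
$g_{i,E}:n\to2$ be generated by joining $t_1$ to $i$, $t_2$ to $n$, and $j$ to
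$j+1$ for every $j\in\{i,\ldots,n-1\}\setminus E$. Then
$f_{i,E}\,g_{i,E}=\beta_0$, and there are $2^n-1$ indices. Take two distinct
indices $(i,E)$ and $(i',E')$. Up to exchanging them, we are in one of three
cases.
\begin{itemize}
\item We have $i<i'$ and $i\notin E$. Then $s$ is a singleton in
$f_{i,E}\,g_{i',E'}$.
\item We have $i<i'$ and $i\in E$. Then $t_1$ is a singleton in
$f_{i',E'}\,g_{i,E}$.
\item We have $i=i'$ and some $j\in E'\setminus E$. Then in composing
$f_{i,E}$ with $g_{i,E'}$ nothing joins $\{s,t_1,1,\ldots,j\}$ to
$\{t_2,j+1,\ldots,n\}$.
\end{itemize}
So this is a fooling family for $\beta_0$. Applying $^*$ gives one for
$\beta_0^*$.

Finally, take the subfamily with $1\in A$ of the family for $\beta_1$, and the
subfamily with $i=1$ of the family for $\beta_0$. Both have size $2^{n-1}$.
Within either, the composite of any first factor with any second factor joins
$s$ to $t_1$ through the point $1$, and so is $\beta_0$ or $\beta_1$. Since
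$\eta\beta_0\neq\eta\beta_1$, prefixing $\eta$ to the first factors gives
fooling families for the two arrows $0\to2$. Since $\beta_0\beta_2^*=1_1$ and
$\beta_1\beta_2^*=z$, the pairs $(f_{1,E},\,g_{1,E}\beta_2^*)$ make a fooling
family for $1_1$.
\end{pf}

In $F_2$ the arrow $z$ is isolated at a pair of states, and in such a
situation the first of these families gives the bound at once. But $z$ need
not be isolated anywhere. For example, $F_2(a)$ is a linear relation over the
two-element field, and passing to orthogonal complements gives another
faithful functor, in which the relation for $z$ is contained in the relation
for $1_1$. The remaining families serve to handle this possibility.

\begin{stat}{Proposition 6}
Let $F$ be a representation of $\Pl_n$ on $X$, where $n\geq2$. Then
$|X|\geq2^n$ provided that

{\rm (i)} $z$ is isolated at some pair of states, or

{\rm (ii)} $F$ separates the two arrows $1\to1$ and the two arrows $0\to2$.
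\end{stat}

\begin{pf}
We use Propositions 4 and 5 without further mention. They settle case (i).
Suppose that (ii) holds and that $|X|<2^n$, so that (i) fails.

Then $1_1$ is isolated at some pair $(x,y)$. By Proposition 3(i) there is a
$1$-state $r$ with $x\go{1_1}r\go{1_1}y$. We cannot have $r\go{z}r$, since
this would give $x\go{z}y$. So $1_1$ is isolated at $(r,r)$, and
\[
|I(r,r)|\geq2^{n-1}.\tag{1}
\]
For a $0$-state $p\in I(r,r)$, Proposition 3(iii) would give
$r\go{\eta^*}p\go{\eta}r$, and so $r\go{z}r$. Hence
\[
I(r,r)\mbox{ contains no $0$-state.}\tag{2}
\]

Call $(p,q)$ a \emph{test pair} when $p$ is a $0$-state, $q$ is a $2$-state
and one of the two arrows $0\to2$ is isolated at $(p,q)$. Test pairs exist by
(ii) and Proposition 3(ii). For each of them $|I(p,q)|\geq2^{n-1}$, so by (1)
the sets $I(p,q)$ and $I(r,r)$ meet. Therefore
\[
p\reach r\reach q\quad\mbox{for every test pair }(p,q).\tag{3}
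\]
Fix a test pair $(p,q)$, with isolated arrow $v:0\to2$. By (3) and Proposition
3(iii) we have $p\go{\eta}r$, and by (2) and (3)
\[
r\reach p\mbox{ does not hold.}\tag{4}
\]

Let $O$ be the set of arrows $1\to2$ that lead from $r$ to $q$. It is nonempty
by (3) and Proposition 3(iii), and $\eta\beta=v$ for every $\beta\in O$.
Suppose some $\beta\in O$ has rank $0$. Then $\beta=\eta^*v$, so there is a
$0$-state $p'$ with $r\go{\eta^*}p'\go{v}q$. As $\eta\eta^*=1_0$ leads from
$p$ to $p'$, the arrow $v$ is isolated at $(p',q)$ too. Then (3) gives
$p'\reach r$, contrary to (2). So $O\subseteq\{\beta_0,\beta_1,\beta_2\}$.

If $O$ had only one member, we would have $|I(r,q)|\geq2^n-1$. Since
$p\notin I(r,q)$ by (4), this is impossible. All members of $O$ have the same
composite with $\eta$, and so
\[
O=\{\beta_1,\beta_2\}.\tag{5}
\]

Suppose $q\reach r$. Then some $\alpha:2\to1$ leads from $q$ to $r$. For every
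such $\alpha$, both $\beta_1\alpha$ and $\beta_2\alpha$ lead from $r$ to $r$,
and so are equal to $1_1$. This forces $\alpha=\beta_0^*$. Thus $\beta_0^*$ is
isolated at $(q,r)$, and $|I(q,r)|\geq2^n-1$. This is again impossible, since
$p\notin I(q,r)$ by (3) and (4).

So $q\reach r$ does not hold. Together with (3) and (4), this shows that
$\{p\}$, $I(r,r)$ and $I(q,q)$ are pairwise disjoint, whence
\[
|I(q,q)|<2^{n-1}-1.\tag{6}
\]
It follows that $1_2$ is not isolated at $(q,q)$, and some other arrow
$c:2\to2$ leads from $q$ to $q$. No arrow $2\to2$ of rank $0$ leads from $q$
to $q$, because prefixing $\beta_1$ to it would give a member of $O$ of rank
$0$. The only planar arrow $2\to2$ of rank $2$ is $1_2$. So $c$ has rank $1$,
and $c=\alpha\beta$ for some $\alpha:2\to1$ and $\beta:1\to2$. Take a
$1$-state $r'$ with $q\go{\alpha}r'\go{\beta}q$. Since $\alpha z\beta$ has
rank $0$, we do not have $r'\go{z}r'$. So $1_1$ is isolated at $(r',r')$, and
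$|I(r',r')|\geq2^{n-1}$. But $I(r',r')\subseteq I(q,q)$, which contradicts
(6).
\end{pf}

\begin{stat}{Proposition 7}
Let $n=2m+1\geq3$. If a representation of $\TL_n$ on $X$ separates the two
arrows $1\to3$ of $\TL$, then $|X|\geq2^m$.
\end{stat}

\begin{pf}
In $\Pl'$ these two arrows correspond to $\beta_0$ and $\beta_1$. The pairs
$(a_A,b_A)$ with $1\in A\subseteq[m+1]$, from the proof of Proposition 5, lie
in $\Pl'$ and make a fooling family of size $2^m$ for $\beta_1$. So one of the
arrows $1\to3$ has a fooling family of this size in $\TL$, and so has the
other, which is its left-right reflection. One of the two is isolated at some
pair of states, and Proposition 4 applies.
\end{pf}

\section{The lower bound for Brauer diagrams}

In this section $n\geq2$, $m=\lfloor n/2\rfloor$ and $N=\binom{n}{m}$. We
identify the symmetric group $S_n$ with the group of arrows of rank $n$ in
$\Br_n$, and write $A_n$ for the alternating group.

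We need a classical theorem, which goes back to Jordan, in the following form
(see \cite{DM96}, Theorem 5.2A). \emph{Let $n\geq5$ and $1\leq r\leq n/2$. An
intransitive subgroup of $A_n$ of index less than $\binom{n}{r}$ lies between
the pointwise and the setwise stabilizer in $A_n$ of a set of fewer than $r$
points.} (The other alternatives listed in that theorem are transitive
groups.)

\begin{stat}{Proposition 8}
An intransitive subgroup $H$ of $S_n$ of index less than $N$ has an orbit
$\Gamma$ with $|\Gamma|>n-m$, and contains all even permutations that move
only points of $\Gamma$.
\end{stat}

\begin{pf}
For $n\leq3$ there is no such subgroup, and for $n=4$ it must be the
stabilizer of a point. For $n\geq5$ apply the theorem above to $H\cap A_n$,
with $r=m$, and let $\Gamma$ be the complement of the set it provides. Then
$\Gamma$ is the only orbit of $H\cap A_n$ with more than $n/2$ points. As
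$H\cap A_n$ is normal in $H$, the set $\Gamma$ is also an orbit of $H$.
\end{pf}

Given a representation of $\Br_n$ and an $n$-state $w$, let
\[
H_w=\{g\in S_n\mid w\go{g}w\}.
\]
This is a submonoid of a finite group, and hence a subgroup. Call $w$ and $w'$
\emph{conjugate} when $w\go{g}w'\go{g^{-1}}w$ for some $g\in S_n$. In that
case $w'$ is an $n$-state and $H_{w'}=g^{-1}H_wg$. Conjugacy is an equivalence
relation on $n$-states. Since $gg^{-1}=1_n$, every $g\in S_n$ gives at least
one conjugate of $w$, and if $g$ and $h$ give the same conjugate, then
$gh^{-1}\in H_w$. Therefore
\[
w\mbox{ has at least }[S_n:H_w]\mbox{ conjugates.}\tag{7}
\]
This is a form of the familiar fact that groups of relations come from groups
of permutations (cf.\ \cite{MP69}).

\begin{stat}{Proposition 9}
Let $F$ be a representation of $\Br_n$ on $X$. If $n$ is even, suppose that
$F$ separates $1_2$ from the transposition $2\to2$. If $n$ is odd, suppose
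that $F$ separates some two arrows $1\to3$. Then $|X|\geq N$.
\end{stat}

\begin{pf}
Suppose $|X|<N$. Call the two separated arrows $c$ and $c'$, in such an order
that $c$ leads from some state $x$ to some state $y$ and $c'$ does not. They
are distinct pairings of four points, which we can name so that
\[
c=\{\{s_1,t_1\},\{s_2,t_2\}\},\qquad c'=\{\{s_1,t_2\},\{s_2,t_1\}\},
\]
where $s_1$ is a source point and $t_1,t_2$ are target points. The point $s_2$
is a source point if $n$ is even, and a target point if $n$ is odd.

Split $[n]$ into nonempty sets $P_1$ and $P_2$, with $|P_1|$ odd. For
$\nu=1,2$ draw a path from $s_\nu$ to $t_\nu$ whose inner vertices are the
points of $P_\nu$. Assign its edges alternately to $a$ and $b$, so that the
last edge goes to $b$. By the parities of $|P_1|$ and $|P_2|$, the edge at
$s_\nu$ goes to $a$ iff $s_\nu$ is a source point. So we have a factorization
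$c=ab$ through $n$ in $\Br$. Take an $n$-state $w$ with $x\go{a}w\go{b}y$.
Then
\[
agb\neq c'\quad\mbox{for every }g\in H_w.\tag{8}
\]
Let $i$ be the first inner vertex of the first path, and $j$ the last inner
vertex of the second. If $g$ takes $i$ to $j$, then $agb$ pairs $s_1$ with
$t_2$, and so is $c'$. Hence $i$ and $j$ lie in different orbits of $H_w$. By
(7) the index of $H_w$ is less than $N$, so Proposition 8 provides an orbit
$\Gamma$. We show that
\[
\Gamma\subseteq P_1\quad\mbox{or}\quad\Gamma\subseteq P_2.\tag{9}
\]

Suppose $\Gamma$ meets both sets. Call an inner vertex \emph{descending} if
its path enters it by an edge of $a$, and \emph{ascending} otherwise. The set
$P_\nu$ has $\lceil|P_\nu|/2\rceil$ descending and $\lfloor|P_\nu|/2\rfloor$
ascending vertices. The descending vertices of one path and the ascending
vertices of the other are thus together at most $\lfloor(n+1)/2\rfloor=n-m$ in
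number, which is less than $|\Gamma|$. So there are $e\in\Gamma\cap P_1$ and
$f\in\Gamma\cap P_2$ that are both descending or both ascending. Let $\sigma$
be the transposition of $e$ and $f$. In $a\sigma b$ the strand from $s_1$
follows the first path as far as $e$, and then the second path from $f$ to
$t_2$. Hence $a\sigma b=c'$.

If $\Gamma$ contains two consecutive vertices of a path, their transposition
$\rho$ satisfies $a\rho=a$ or $\rho b=b$. Both $\rho\sigma$ and $\sigma\rho$
are in $H_w$ by Proposition 8, and one of them violates (8). Otherwise
\[
n-m<|\Gamma|\leq\lceil|P_1|/2\rceil+\lceil|P_2|/2\rceil=m+1.
\]
Then $n$ is even, both $|P_\nu|$ are odd, and $\Gamma$ consists of the first,
third, \ldots, last inner vertices of both paths. So $i,j\in\Gamma$, although
$i$ and $j$ lie in different orbits. This proves (9).

If $n$ is odd, choose the two sets of sizes $m$ and $m+1$, with $P_1$ the one
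of odd size. If $n$ is even and $m$ is odd, choose both of size $m$. In either
case (9) contradicts $|\Gamma|>n-m$.

There remains the case where $n=2m$ and $m$ is even. Make the construction
twice: once with $|P_1|=m+1$, obtaining $a,b,w$, and once with sets
$P'_1,P'_2$ such that $|P'_2|=m+1$, obtaining $a',b',w'$. By (9), the set
$P_1$ is an orbit of $H_w$, and $P'_2$ is an orbit of $H_{w'}$. So both groups
have index at least
\[
\binom{n}{m+1}=\frac{m}{m+1}\,N\geq\frac{N}{2}.
\]
By (7) and $|X|<N$, the states $w$ and $w'$ have a common conjugate. Hence
$w\go{g}w'\go{g^{-1}}w$ for some $g$. As $H_{w'}=g^{-1}H_wg$, the permutation
$g$ maps $P_1$ onto the only orbit of $H_{w'}$ of that size, which is $P'_2$.
Since $H_w$ is transitive on $P_1$, there is an $h\in H_w$ such that $hg$
takes the partner of $s_1$ in $a$ to the partner of $t_2$ in $b'$. Then
$ahgb'=c'$, and
\[
x\go{a}w\go{h}w\go{g}w'\go{b'}y,
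\]
contrary to the choice of $x$ and $y$.
\end{pf}

\section{The smallest representations in $\Rel$}

We can now put the bounds together. Let
\[
d_{\Gen}(n)=d_{\Pl}(n)=2^n,\qquad d_{\Br}(n)=\binom{n}{\lfloor n/2\rfloor},
\qquad d_{\TL}(n)=2^{\lfloor n/2\rfloor}.
\]

\begin{stat}{Theorem}
Let $\C$ be $\Gen$, $\Pl$, $\Br$ or $\TL$.

{\rm (a)} There is a faithful involutive functor $F:\C\to\Rel$ with
$|F(n)|=d_\C(n)$ for every $n$.

{\rm (b)} Let $n\geq2$, and $n\geq3$ if $\C$ is $\TL$. Every faithful
representation of the monoid $\C_n$ has at least $d_\C(n)$ states.

{\rm (c)} Every faithful functor $F:\C\to\Rel$ has $|F(n)|\geq d_\C(n)$ for
every $n\geq0$.
\end{stat}

\begin{pf}
(a) Take the functor $F_2$ of \cite{DP03a} for $\Gen$ and $\Pl$, and use
Propositions 1 and 2 for $\Br$ and $\TL$.

(b) Proposition 6 gives the bound for $\Pl_n$, and hence for $\Gen_n$, which
contains $\Pl_n$, and for $\TL_{2n}$, which is isomorphic to it. Propositions
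7 and 9 cover the other cases.

(c) Only the objects omitted in (b) remain. The sets $F(0)$ and $F(1)$ are
nonempty, because there are distinct arrows $0\to4$ and distinct arrows
$1\to3$. We still need $|F(n)|\geq2$ for $n=1$ in $\Gen$ and $\Pl$, and for
$n=2$ in $\TL$. Let $u$ be the only arrow $0\to n$. Since $u(u^*u)u^*=1_0$,
the relation $F(u^*u)$ is nonempty. It differs from the identity relation on
$F(n)$, so $F(n)$ is not a singleton.
\end{pf}

The restriction on $n$ in (b) is needed, since the two-element monoids
$\Gen_1$ and $\TL_2$ are isomorphic to the monoid of all relations on a
singleton. The category of split preorders contains $\Gen$, so the Theorem
shows also that its representation by sets of size $2^n$, given in
\cite{DP03b}, cannot be made smaller.

\section{Connection with matrices over idempotent semirings}

Relations are matrices over the Boolean semiring. This is the subsemiring
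$\{-\infty,0\}$ of the \emph{tropical} semiring $\mathbb{R}\cup\{-\infty\}$,
whose addition is $\max$ and whose multiplication is $+$. We show that the
additional entries bring no saving in dimension. The tool is diagonal scaling,
which is standard for tropical matrices.

Let $\C$ be $\Pl$, $\Br$ or $\TL$, and let $T$ map $\C_n$ to tropical matrices
indexed by a finite set $X$, so that
\[
T(ab)_{xy}=\max_w\,(T(a)_{xw}+T(b)_{wy}).
\]
For $a:k\to l$ we write $T(a)$ for $T(u_k^*au_l)$, and the same equation then
holds for all composable arrows. A \emph{potential} is a function
$\varphi:X\to\mathbb{R}$ such that
\[
\varphi(x)+T(a)_{xy}\leq\varphi(y)\quad
\mbox{for all }a\in\C_n\mbox{ and }x,y\in X.\tag{10}
\]
Since $\C_n$ is finite, $\psi(y)=\max(0,\max_{a,x}T(a)_{xy})$ is a potential.
In particular, all diagonal entries are at most $0$. For a potential $\varphi$
let $F_\varphi(a)$ be the set of pairs $(x,y)$ for which (10) is an equality.
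A sum of two nonpositive terms is $0$ iff both are $0$, and so $F_\varphi$ is
a representation of $\C_n$ on $X$.

\begin{stat}{Proposition 10}
{\rm (i)} Suppose that $c:k\to l$ maximizes $T(c)_{xy}$ among the arrows
$k\to l$, and that $c':k\to l$ does not. Then for some potential $\varphi$
there are states $x',y'$ such that in $F_\varphi$ the arrow $c$ leads from
$x'$ to $y'$ and $c'$ does not.

{\rm (ii)} If $c:k\to k$ and $T(1_k)_{xy}>T(c)_{xy}$ for some $x,y$, then
every $F_\varphi$ separates $1_k$ from $c$.
\end{stat}

\begin{pf}
(i) The number $\mu=T(c)_{xy}$ is finite. Choose $x'$ and $y'$ with
\[
\mu=T(1_k)_{xx'}+T(c)_{x'y'}+T(1_l)_{y'y}.
\]
Then $T(c')_{x'y'}<T(c)_{x'y'}$. The function
$\varphi_0(w)=\max_{a:k\to n}T(a)_{xw}$ satisfies (10), though it may take the
value $-\infty$. From $T(1_k)=T(u_k)$ we obtain
$\varphi_0(x')\geq T(1_k)_{xx'}$. From $T(1_l)=T(u_l^*)$ and the maximality of
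$\mu$ we obtain $\varphi_0(y')+T(1_l)_{y'y}\leq\mu$. Hence
\[
\varphi_0(y')\leq T(1_k)_{xx'}+T(c)_{x'y'}
\leq\varphi_0(x')+T(c)_{x'y'}\leq\varphi_0(y'),
\]
so these numbers are equal and finite. For a large enough constant $L$ the
potential $\varphi=\max(\varphi_0,\psi-L)$ agrees with $\varphi_0$ at $x'$ and
$y'$, and is as required.

(ii) Let $E=T(1_k)$. As $E=E^{|X|+2}$, the finite number $E_{xy}$ is the
weight of a path on which some inner state $r$ occurs twice. So
$E_{xy}\leq E_{xr}+E_{rr}+E_{ry}$. But $E_{xr}+E_{ry}\leq E_{xy}$ and
$E_{rr}\leq0$, and therefore both of these are equalities. From
$E_{xr}+T(c)_{rr}+E_{ry}\leq T(c)_{xy}<E_{xy}$ we obtain $T(c)_{rr}<0$. So in
every $F_\varphi$ the arrow $1_k$ leads from $r$ to $r$ and $c$ does not.
\end{pf}

\begin{stat}{Corollary}
For $\C$ and $n$ as in part {\rm (b)} of the Theorem, the least dimension of a
faithful representation of $\C_n$ by tropical matrices is $d_\C(n)$.
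\end{stat}

\begin{pf}
The upper bound is part (a) of the Theorem. For the lower bound it suffices,
as before, to treat $\Pl_n$, $\Br_n$, and $\TL_n$ with $n$ odd. Let $T$ be
one-one.

For $\Br_n$ and $\TL_n$ with $n$ odd, take an entry at which the matrices of
the arrows $1\to3$ do not all agree. By Proposition 10(i), some $F_\varphi$
satisfies the hypothesis of Proposition 9 or 7 respectively.

For $\Br_n$ with $n$ even, let $\tau:2\to2$ be the transposition. If
$T(1_2)\leq T(\tau)$ held entrywise, multiplying by $T(\tau)$ would give the
reverse inequality, and hence equality. So Propositions 10(ii) and 9 apply.

For $\Pl_n$, if some entry of $T(z)$ exceeds the corresponding entry of
$T(1_1)$, then Propositions 10(i) and 6(i) apply. Otherwise some entry of
$T(1_1)$ exceeds that of $T(z)$, and by Proposition 10(ii) every $F_\varphi$
separates $1_1$ from $z$. By Proposition 10(i) some $F_\varphi$ separates the
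two arrows $0\to2$, and Proposition 6(ii) applies to it.
\end{pf}

The lower bound does not hold over every commutative idempotent semiring. For
$n\geq1$, list each subset of $[n]$ next to its complement. For $a\in\Gen_n$
the relation $F_2(a)$ is closed under complementing both coordinates, so its
matrix is made of Boolean blocks of the form
$\left(\begin{smallmatrix}\xi&\zeta\\ \zeta&\xi\end{smallmatrix}\right)$.
These four blocks form a commutative idempotent semiring, over which $\Gen_n$
therefore has a faithful representation of dimension $2^{n-1}$. So the answer
to the problem of \cite{EJK} depends on the semiring. That problem covers also
fields and the twisted diagram categories, which we have not treated here.

\end{document}
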